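\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\hPsi}{\hat{\Psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
\large\bf
Recovering a time-dependent many-electron potential from the density --
a non-iterative estimator with the optimal rate
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
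\end{center}

\section*{Summary}

Time-dependent density functional theory rests on the map that takes the
one-particle density of a quantum system to the potential driving it.
Existence and uniqueness for this map have recently been proved on the
torus. We treat the problem of constructing it by a stable and convergent
procedure. Adapting a forward recursion from the theory of frailty survival
models, we obtain an estimator that makes a single pass through the data.
For positive densities on the three-dimensional torus we prove an error bound
whose constant does not depend on the resolution in space or time. Coulomb
repulsion and point nuclei are allowed. If the potential has $\alpha\ge1$
derivatives in time and $2\alpha+1$ in space, the error with exact data and
time step $h$ is $O(h^\alpha)$. With $n$ observed electron positions it is
$O_p(n^{-\alpha/(2\alpha+5)})$, and no estimator attains a better rate, even
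if all the electrons are observed. We also prove asymptotic normality, with
an explicit variance estimator.

\medskip
\noindent{\it Key words:} Density-potential mapping; Forward recursion;
Kohn--Sham potential; Minimax rate; Statistical inverse problem.

\section{Introduction}

Runge and Gross (1984) argued that, for a given initial state, the
one-particle density of a system of electrons determines the time-dependent
external potential. Van Leeuwen (1999) argued that the same density can be
reproduced by non-interacting electrons moving in a suitable potential,
called the Kohn--Sham potential. Both arguments use Taylor series in time,
which are not available for Coulomb systems (Fournais et al., 2016).
Ruggenthaler et al.\ (2015) review the subject under three headings:
existence, uniqueness and construction of the potential. On the first two
there has been decisive progress. Lauritsen et al.\ (2026a, b) proved
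short-time existence and uniqueness on the torus, with Coulomb interaction
and extended nuclei, for positive densities that are analytic in space.
Lauritsen et al.\ (2026c) then developed a theory in Sobolev spaces.

For construction, the usual tools are iterative. Ruggenthaler and van Leeuwen
(2011) proposed a fixed-point iteration, whose convergence is conditional on
bounds for the response of the system (see Penz, 2016). Nielsen et al.\ (2013)
iterate within each time step, and Jensen and Wasserman (2016) use
constrained optimization. Baer (2008) pointed out that stability is a
separate question from existence and uniqueness, and gave lattice examples in
which the construction is very unstable. Whitfield et al.\ (2014) analyzed a
time-marching scheme on a finite lattice, with constants that depend on the
lattice. In the continuum there is a basic obstacle. The potential is
computed from one derivative of the wave function, and then acts back on the
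wave function. If spatial frequencies up to $K$ are retained, a direct
Gronwall argument therefore amplifies errors by a factor exponential in $K$.
To our knowledge, no time-stepping inversion scheme has been proved to
converge in the continuum, and the accuracy attainable from a noisy density
has not been determined.

We settle these two questions for positive densities on the torus. The idea
comes from survival analysis. In a shared frailty model, an unknown baseline
hazard acts on all members of a family, whose dependence is carried by an
unobserved variable. Gorfine, Zucker and Hsu (2005), following Zucker (2005),
used the fact that the observed failure rate is the present value of the
baseline hazard multiplied by a conditional mean that involves only its past
values. They evaluated this conditional mean under the fit obtained up to the
preceding failure time. This replaces an iterative scheme by an explicit
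recursion of the type of Breslow (1974), and the estimation error obeys a
Volterra equation driven by the noise. We show that the same device applies
to electrons, with the potential in the role of the baseline hazard and the
wave function in the role of the frailty. The recursion is designed to keep
the time derivative of the fitted density very close to the true one. This
is exactly the quantity in which the lost derivative appears, and so the
amplification of errors is bounded independently of $K$.

Section 2 defines the estimator and Section 3 states its properties. Section
4 specializes to the Kohn--Sham potential, Section 5 gives an example with
point nuclei, and Section 6 discusses the scope of the results. All proofs
are in the Appendix.

\section{The Proposed Approach}

Let $\T=(\R/2\pi\Z)^3$, and let $\cH$ be the space of antisymmetric square
integrable functions of $N$ positions $x_1,\ldots,x_N\in\T$ and $N$ spins.
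For a function $g$ on $\T$, let $Sg$ denote multiplication by
$\sum_j g(x_j)$. The state $\Psi(t)\in\cH$ has unit norm and solves
\begin{equation}\label{eq:schr}
i\partial_t\Psi=\{H_0+Sv(t)\}\Psi,\qquad \Psi(0)=\Psi_0,\qquad 0\le t\le\tau,
\end{equation}
where
\[
H_0=-\tfrac12\Delta+U,\qquad U=\sum_j u(x_j)+\sum_{j<l}w(x_j-x_l).
\]
The static potential $u$, the interaction $w$ and the initial state $\Psi_0$
are known. The real function $v(t,x)$ is unknown. Adding a function of $t$ to
$v$ changes only the phase of $\Psi$, so we require $\int v(t,x)\,dx=0$.

For two functions $\Phi,\Phi'$ of the $N$ particles, write
\[
[\Phi,\Phi'](x)=N\sum_{\rm spins}\int
(\overline{\Phi}\,\Phi')(x,x_2,\ldots,x_N)\,dx_2\cdots dx_N .
\]
The density and current of $\Phi$ are $\rho_\Phi=[\Phi,\Phi]$ and
$j_\Phi=\im[\Phi,\nabla_1\Phi]$, where $\nabla_1$ acts on $x_1$. The density
$\rho(t)=\rho_{\Psi(t)}$ satisfies the classical balance equations
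\begin{equation}\label{eq:bal}
\partial_t\rho=-\dv j_\Psi,\qquad
\partial_t^2\rho+\tfrac14\Delta^2\rho=G(\Psi)+\dv(\rho\nabla v),
\end{equation}
with
\[
G(\Phi)=\sum_{a,b=1}^3\partial_a\partial_b\re[\partial_{1a}\Phi,\partial_{1b}\Phi]
+\dv[\Phi,(\nabla_1U)\Phi].
\]
Up to a factor $\rho_\Phi$, the brackets in $G$ are conditional means, given
the position of one electron, of its momentum flux and of the force on it.
They are not observed, but they depend on $v$ only through its past. Thus
(\ref{eq:bal}) has the structure of the intensity equation in a frailty
model: an observable rate is an affine function of the present value of the
unknown, with coefficients determined by earlier values.

Fix integers $J\ge2$ and $m\ge1$ and a number $K\ge1$. Put $h=\tau/J$,
$t_k=kh$ and $I_k=[t_k,t_{k+1})$. Let $E_K$ be the space of real
trigonometric polynomials with frequencies $0<|\nu|\le K$, and let $\Pi$ be
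the orthogonal projection on $E_K$. Let $P_k$ be the orthogonal projection in
$L^2(I_k)$ on polynomials in $t$ of degree at most $m+2$. Polynomials are
regarded as defined for all $t$, and a prime on a function of $t$ denotes a
time derivative. For a function $\varrho$ on $\T$, define
\[
A[\varrho]g=\Pi\dv(\varrho\nabla g),\qquad g\in E_K .
\]
Finally, for a function $p$ of $t$, let $\cC_kp$ be the cubic that has the
same value and slope as $p$ at $t_{k+1}$, and value and slope zero at
$t_{k+2}$.

The data enter through $E_K$-valued polynomials $y_k$ of degree at most
$m+2$ that approximate $P_k\Pi\rho$. By {\it exact data} we mean
$y_k=P_k\Pi\rho$. By {\it sample data} we mean the following. The experiment
is run $n$ times independently. Run $i$ is stopped at a time $T_i$, uniform
on $[0,\tau]$, and the position $X_i$ of one randomly chosen electron is
recorded. Given $T_i$, this position has density $\rho(T_i,\cdot)/N$. For
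$s\in I_k$ let $\ell_s$ be the polynomial of degree at most $m+2$ with
$\int_{I_k}\ell_s\,p=p(s)$ for all such polynomials $p$. We then take the
unbiased estimator
\begin{equation}\label{eq:y}
y_k(t)=\frac{N\tau}{n}\sum_{i:\,T_i\in I_k}\ell_{T_i}(t)\,\Pi\delta_{X_i}.
\end{equation}

On $I_k$ our estimator $\hv$ is an $E_K$-valued polynomial $\hv_k$ of degree
at most $m$. The first piece $\hv_0$ is a starting value; for a field that is
switched on smoothly at time 0 we take $\hv_0=0$. Suppose that
$\hv_0,\ldots,\hv_k$ have been found. Let $\hPsi$ solve (\ref{eq:schr}) up to
time $t_{k+1}$ with potential $\hv$, let $\hrho$ be its density, and set
\begin{equation}\label{eq:rec}
q_k=y_k-P_k\Pi\hrho,\qquad A_{k+1}=A[\hrho(t_{k+1})],\qquad
\hv_{k+1}=\hv_k+A_{k+1}^{-1}(q_k-\cC_kq_k)''.
\end{equation}
The operator $A_{k+1}$ is always negative definite, because $\hrho\ge0$ has
integral $N$ and the gradient of a nonzero element of $E_K$ vanishes only on
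a null set. So the recursion is defined for any data.

The polynomial $q_k$ is an ``observed minus expected'' count, and $A_{k+1}$
corresponds to the weighted risk set in a Breslow estimator. The term $q_k''$
corrects the extrapolated potential. The term $(\cC_kq_k)''$ steers the
accumulated discrepancy in the density back to zero within one step. Feedback
of this kind is familiar from deadbeat control and from the stabilization of
constraints (Baumgarte, 1972), and solving a balance equation for the driving
field is familiar from quantum tracking control (Gross et al., 1993).

\section{Large-Sample Study}

The assumptions are listed in Section 7.1. Briefly, $u$ and $w$ may have
Coulomb singularities, $v$ is bounded in $H^2$, $H_0\Psi$ is bounded in
$H^1$, and $\rho$ is bounded away from zero. They concern the true system
only. For $f$ of mean zero write $\|f\|_s=\|(-\Delta)^{s/2}f\|_{L^2(\T)}$,
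and put
\[
\Err=\|\hv-v\|_{L^2([0,\tau]\times\T)}+\sup_{t\le\tau}\|\hPsi(t)-\Psi(t)\|_{H^1}.
\]
Let $\beta$ be any number such that
\begin{equation}\label{eq:beta}
\sup_{I_0}\|v-\hv_0\|_0\le\beta,\qquad
\sup_{[0,\tau]}\|v-\Pi v\|_1\le\beta,\qquad
\sup_{I_k\cup I_{k+1}}\|v-p_k\|_0\le\beta
\end{equation}
for some polynomials $p_k$ in $t$ of degree at most $m$, $0\le k\le J-2$. The
error in the data is measured by
\[
\xi_k=y_k-P_k\Pi\rho,\qquad \eps_k=h^{-2}\sup_{I_k}\|\xi_k\|_{-2},\qquad
\eps^2=h\sum_k\eps_k^2 .
\]

\head{Theorem A:} {\it Under Assumptions 1--4 there are constants
$\delta,C>0$, depending only on $N,u,w,\tau,m$ and the bound $M$ in those
assumptions, with the following property. For any data, if $K^2h\le\delta$
and $K^{3/2}(\beta+\eps)\le\delta$, then $\Err\le C(\beta+\eps)$.}

\medskip
For $\alpha\ge1$, let $\cV_\alpha$ be the class of potentials that vanish for
$t\le0$, satisfy
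\[
\|v\|_{C^\alpha((-\infty,\tau];H^2)}+\sup_t\|v(t)\|_{2\alpha+1}\le M,
\]
and produce a density $\rho\ge1/M$ on $[0,\tau]\times\T$. Here $C^\alpha$ is
the H\"older space; for integer $\alpha$ we require only that the derivative
of order $\alpha-1$ be Lipschitz. In the next three theorems we suppose that
Assumptions 1 and 2 hold, and we take $m=\lceil\alpha\rceil$ and $\hv_0=0$.
Assumptions 3 and 4 then hold uniformly on $\cV_\alpha$.

\head{Theorem B:} {\it Let $K=(\delta/h)^{1/2}$, with $\delta$ a sufficiently
small constant. With exact data, $\Err\le Ch^\alpha$ for all small $h$ and
all $v\in\cV_\alpha$. With sample data and
$J=\lceil n^{1/(2\alpha+5)}\rceil$,}
\[
\lim_{b\to\infty}\limsup_{n\to\infty}\sup_{v\in\cV_\alpha}
\Pr\nolimits_v\{\Err>b\,n^{-\alpha/(2\alpha+5)}\}=0 .
\]

\head{Theorem C:} {\it Suppose that the density under $v=0$ is at least $2/M$
on $[0,\tau]\times\T$. Let $T_1,\ldots,T_n$ be independent, with any
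distributions on $[0,\tau]$ not depending on $v$, and let each run record the
positions and spins of all $N$ electrons. There is $c>0$ such that, for all
large $n$ and every estimator $\tilde v$,}
\[
\sup_{v\in\cV_\alpha}\Pr\nolimits_v\{\|\tilde v-v\|_{L^2([0,\tau]\times\T)}\ge
c\,n^{-\alpha/(2\alpha+5)}\}\ge\tfrac1{16}.
\]

Thus $n^{-\alpha/(2\alpha+5)}$ is the minimax rate, and one position per run
is enough to attain it. The exponent does not depend on $N$ or on the
interaction. Note that smoothness in time is imposed on $v$ alone. With
Coulomb singularities the state has only limited smoothness in time, even for
smooth $v$ (Fournais et al., 2016). This causes no bias in (\ref{eq:rec}),
because the polynomial is fitted to the difference $\rho-\hrho$.

For interval estimation, fix $t\in(0,\tau)$ and a nonzero real
$f\in L^2(\T)$ of mean zero. Define $k$ by $t\in I_{k+1}$, and set
\[
W(s)=\begin{cases}(\ell_s-\cC_k\ell_s)''(t),&s\in I_k,\\
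(\cC_k\ell_s)''(t),&s\in I_{k-1},\end{cases}
\]
with $W(s)=0$ otherwise. With $\hat\psi=A_{k+1}^{-1}\Pi f$, the variance
estimator is
\begin{equation}\label{eq:var}
\hat V=\frac{N\tau}{n}\int W(s)^2\,ds\int\hat\psi(x)^2\hrho(t_{k+1},x)\,dx .
\end{equation}

\head{Theorem D:} {\it Let $v\in\cV_\alpha$ with
$\sup_t\|v(t)\|_{4\alpha+1}<\infty$. Use sample data, with $K=h^{-1/4}$,
$nh^{13/2}\to\infty$ and $nh^{2\alpha+5}\to0$. Then
\[
\hat V^{-1/2}\int f(x)\{\hv(t,x)-v(t,x)\}\,dx
\]
converges in distribution to a standard normal variable.}

\section{The Non-Interacting Case}

In most applications of the inverse map, $\rho$ is the density of an
interacting system and one seeks its Kohn--Sham potential. This is our
problem with $u=w=0$ and with $\Psi_0$ a Slater determinant. The fitted state
then remains a Slater determinant, and the procedure is as follows.

\begin{description}
\item[Step I:] Choose $\hv_0$ and set $k=0$.
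\item[Step II:] Propagate the $N$ orbitals across $I_k$ in the potential
$\hv_k$, and form their density $\hrho$.
\item[Step III:] Compute $\hv_{k+1}$ from (\ref{eq:rec}). This is one
symmetric definite linear system of dimension $O(K^3)$, with $m+1$ right-hand
sides.
\item[Step IV:] Increase $k$ by one and return to Step II, until time $\tau$
is reached.
\end{description}
Each time interval is crossed once, whereas an iterative method crosses it
once per iteration.

Theorem A gives convergence here with no smoothness in time beyond
continuity. Suppose that the initial orbitals are in $H^3$, and that a
positive density $\rho$ has a Kohn--Sham potential $v\in C([0,\tau];H^3)$.
(Conditions for the existence of a Kohn--Sham potential are given by
Lauritsen et al., 2026b, c.) Since $H^3(\T)$ is an algebra, the orbitals stay
bounded in $H^3$, and Assumptions 1--4 hold. With exact data $v(0)$ is
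determined by (\ref{eq:bal}) at $t=0$, and we take $\hv_0=\Pi v(0)$. If
$\varpi$ is the modulus of continuity of $t\mapsto v(t)$ in $L^2$, then
(\ref{eq:beta}) holds with $\beta=\varpi(2h)+CK^{-2}$. Hence eventually
\[
\Err\le C\{\varpi(2h)+K^{-2}\}
\]
whenever $K\to\infty$, $K^2h\to0$ and $K^{3/2}\varpi(2h)\to0$. There is no
requirement that $\tau$ be small.

\section{Example}

Consider a helium atom or a hydrogen molecule in the periodic box. Here
$N=2$, $w$ is the periodic Coulomb potential, and $u$ is the attraction of
the point nuclei. Let $\Psi_0$ be the ground state of $H_0$, with energy
$E_0$. It is a spin singlet whose spatial factor is continuous and, by
Harnack's inequality, strictly positive (Simon, 1982). So $\rho(0)\ge2/M$ for
some $M$.

Now apply a pulse $v$ that satisfies the norm bound defining $\cV_\alpha$. We
have
\[
\|\Psi(t)-e^{-iE_0t}\Psi_0\|_{L^2}\le2\int_0^\tau\|v(s)\|_{L^\infty}\,ds,
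\]
and by Lemmas 1 and 2 below the densities are uniformly Lipschitz in $x$.
Hence $\rho\ge1/M$ if the pulse is sufficiently weak or sufficiently short,
and the theory applies. For pulses that are Lipschitz in time, the best
attainable error from $n$ position measurements has order $n^{-1/7}$. With
two time derivatives it has order $n^{-2/9}$, and the exponent tends to $1/2$
as the smoothness increases.

\section{Discussion}

The forward recursion of frailty analysis yields a construction of the
density-potential map that is explicit, stable uniformly in the resolution,
and rate optimal. Since the wave function is recovered in $H^1$, the current,
the pair density and the energy are recovered along with the potential.

The results have several limits. We work on the torus with a positive
density, and we assume that a potential producing this density exists. The
linear equation (\ref{eq:schr}) is taken to be solved exactly on each
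interval, and we report no numerical experiments. The constants depend on $N$
and may grow rapidly with $\tau$, so there is no conflict with the long-time
instability found by Baer (2008). The optimal rate uses a starting value
accurate to order $h^\alpha$, which is why the potentials in $\cV_\alpha$ are
switched on smoothly. Finally, we do not claim that $2\alpha+1$ spatial
derivatives are necessary, and we have not determined the minimax rate for
potentials that are rougher in space.

\section{Appendix: Asymptotic Theory}

\subsection{Assumptions and Background}

Let $\chi$ be a smooth radial function supported in $|x|<1$ and equal to 1
near 0. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner
product, antilinear in its first argument, and the $L^2$ norm. Put
$Q=\cH\cap H^1$ and $Y=\{\Phi\in\cH\cap H^2:H_0\Phi\in Q\}$, with
$\|\Phi\|_Y=\|\Phi\|_{H^2}+\|H_0\Phi\|_{H^1}$. Our assumptions are these.

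\begin{enumerate}
\item For finitely many points $R_a$, real constants $Z_a$ and $Z$, and real
Lipschitz functions $u_0$ and $w_0$ with $w_0$ even,
\[
u(x)=u_0(x)-\sum_aZ_a\frac{\chi(x-R_a)}{|x-R_a|},\qquad
w(x)=w_0(x)+Z\frac{\chi(x)}{|x|}.
\]
\item $\Psi_0\in Y$. This holds for every eigenfunction of $H_0$.
\item The potential is measurable in $t$, and $\|v(t)\|_2\le M$ and
$\|\Psi(t)\|_Y\le M$ on $[0,\tau]$.
\item $\rho\ge1/M$ on $[0,\tau]\times\T$.
\end{enumerate}

Below, $C$ denotes a constant that does not depend on $h$, $K$, $n$ or the
data. For a function of the $N$ particles, $\nabla$ and $\Delta$ act on all
$3N$ coordinates, and $|\Phi|_*=[\Phi,\Phi]^{1/2}$. We use Hardy's inequality
$\|f/\mathrm{dist}(\cdot,z)\|\le C\|f\|_{H^1(\T)}$ and Sobolev's inequality
in the form $\|\,|\Phi|_*\|_{L^6}\le C\|\Phi\|_{H^1}$.

Hardy's inequality gives $\|U\Phi\|\le C\|\Phi\|_{H^1}$. So $H_0$ is
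self-adjoint on $\cH\cap H^2$, and for a large constant $c_0$ the inner
product
\[
(\Phi,\Phi')_Q=\tfrac12\langle\nabla\Phi,\nabla\Phi'\rangle+\langle\Phi,(U+c_0)\Phi'\rangle
\]
defines a norm equivalent to that of $H^1$. The group $e^{-itH_0}$ is unitary
on $Q$. Hence if $\Phi(0)\in Q$ and $i\partial_t\Phi=H_0\Phi+\Theta$ in the
sense of Duhamel's formula, with $\Theta\in L^1(0,\tau;Q)$, then
\begin{equation}\label{eq:energy}
\frac{d}{dt}\|\Phi\|_Q^2=2\im(\Phi,\Theta)_Q .
\end{equation}

By the inequalities of H\"older and Sobolev, the norm of $Sg$ as an operator
on $Q$ is at most $C(\|g\|_{L^\infty}+\|\nabla g\|_{L^3})$. For $g\in E_K$,
the Cauchy--Schwarz inequality gives $\|g\|_{L^\infty}\le CK^{3/2}\|g\|_0$,
and interpolation gives the same bound for $\|\nabla g\|_{L^3}$. Thus
\begin{equation}\label{eq:mult}
\|(Sg)\Phi\|_Q\le C\|g\|_2\|\Phi\|_Q,\qquad
\|(Sg)\Phi\|_Q\le CK^{3/2}\|g\|_0\|\Phi\|_Q\quad(g\in E_K).
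\end{equation}
In particular (\ref{eq:schr}) has a unique solution in $C([0,\tau];Q)$ for
every potential that is bounded in $H^2$.

\subsection{Technical Preliminaries}

\head{Lemma 1:} Let $\|\Psi\|_Y\le M$. Then $|\Psi|_*+|\nabla\Psi|_*\le C$
almost everywhere. In consequence $\rho_\Psi$ is bounded and Lipschitz with
constant $C$, and for $g$ of mean zero
\begin{equation}\label{eq:gpsi}
\|(Sg)\Psi\|+\|(Sg)\nabla\Psi\|\le C\|g\|_0,\qquad \|(Sg)\Psi\|_Q\le C\|g\|_1 .
\end{equation}
Moreover, for every $D\in Q$,
\begin{equation}\label{eq:div}
\|\dv[D,\nabla_1\Psi]\|\le C\|D\|_Q .
\end{equation}

\head{Proof:} Each singular term of $U'=U-u(x_1)$ involves some $x_l$ with
$l\ge2$. Hardy's inequality in that variable gives
$|U'\Psi|_*\le C(|\Psi|_*+|\nabla\Psi|_*)$. Since $\Psi\in H^2$ and
$H_0\Psi\in H^1$, it follows that
\begin{equation}\label{eq:lap}
\Delta\Psi=2u(x_1)\Psi+\Phi_1,\qquad\Phi_1=2U'\Psi-2H_0\Psi,\qquad
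\|\,|\Phi_1|_*\|_{L^6}\le C .
\end{equation}
We remove the nuclear singularity by an exponential factor, as in
Hoffmann-Ostenhof et al.\ (2001). The function
$\kappa(x)=\sum_aZ_a\chi(x-R_a)|x-R_a|$ is Lipschitz, and $\Delta\kappa+2u$
is bounded. For $\Phi=e^{\kappa(x_1)}\Psi$ we have
\[
\Delta\Phi=e^\kappa\{\Phi_1+2\nabla\kappa\cdot\nabla_1\Psi+
(2u+\Delta\kappa+|\nabla\kappa|^2)\Psi\}.
\]
So $\Phi_2=(1-\Delta)\Phi$ satisfies $\|\,|\Phi_2|_*\|_{L^6}\le C$. Let
$B=(1-\sum_{l\ge2}\Delta_l)^{1/2}\ge1$. Comparing Fourier coefficients shows
that
\[
\Phi(x,\cdot)=\int_{\R^3}\frac{e^{-|z|B}}{4\pi|z|}\,\Phi_2(x-z,\cdot)\,dz .
\]
Both the $z$-gradient of this kernel and its product with $B$ have operator
norm at most $C|z|^{-2}e^{-|z|/2}$. The periodization of this bound lies in
$L^{6/5}(\T)$. H\"older's inequality now bounds $|\Phi|_*+|\nabla\Phi|_*$,
and hence $|\Psi|_*+|\nabla\Psi|_*$. The statement about $\rho_\Psi$ follows,
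and so does (\ref{eq:gpsi}), by symmetry in the particles.

Integration by parts gives
$\dv[D,\nabla_1\Psi]=[\nabla D,\nabla\Psi]+[D,\Delta\Psi]$. By
(\ref{eq:lap}), this is bounded pointwise by
$C(|\nabla D|_*+|u|\,|D|_*+|\Phi_1|_*|D|_*)$. The inequalities of Hardy and
Sobolev yield (\ref{eq:div}).

\head{Lemma 2:} Under Assumptions 1 and 2, if $t\mapsto v(t)$ is Lipschitz
with values in $H^2$, then $\sup_t\|\Psi(t)\|_Y$ is bounded in terms of
$\|\Psi_0\|_Y$ and the Lipschitz norm of $v$.

\head{Proof:} By (\ref{eq:mult}) and Gronwall's inequality, $\Psi$ is bounded
in $Q$. The difference $\Psi(t+s)-\Psi(t)$ solves (\ref{eq:schr}) with
potential $v(t+s)$ and with the additional term $S\{v(t+s)-v(t)\}\Psi(t)$,
which is $O(s)$ in $Q$. Its initial value is also $O(s)$ in $Q$, because
$\Psi_0\in Y$. So $\Psi$ is Lipschitz with values in $Q$, and
$H_0\Psi=i\partial_t\Psi-(Sv)\Psi$ is bounded in $Q$ for almost every $t$.
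Weak compactness extends the bound to every $t$.

\head{Lemma 3:} If $\Phi\in C([0,\tau];Q)$ solves (\ref{eq:schr}) with a
potential $v$ bounded in $H^2$, then its density satisfies (\ref{eq:bal}) in
the sense of distributions.

\head{Proof:} Let $\varphi$ be smooth and real, and put $F=S\varphi$ and
$L=\nabla F\cdot\nabla+\frac12\Delta F$. The operator $L$ is skew-symmetric,
$\int\varphi\rho_\Phi=\langle\Phi,F\Phi\rangle$, and
$\int\nabla\varphi\cdot j_\Phi=\im\langle\Phi,L\Phi\rangle$. For smooth
$\Phi$, integration by parts gives
\begin{align*}
-2\im\langle H_0\Phi,F\Phi\rangle&=\int\nabla\varphi\cdot j_\Phi,\\
2\re\langle H_0\Phi,L\Phi\rangle&=\langle G(\Phi),\varphi\rangle
-\tfrac14\int\rho_\Phi\Delta^2\varphi,\\
2\re\langle(Sv)\Phi,L\Phi\rangle&=-\int\rho_\Phi\nabla v\cdot\nabla\varphi .
\end{align*}
Here we used $U\in W^{1,1}$. The right sides are continuous on $Q$, by
Hardy's inequality. So the first two identities extend to $\cH\cap H^2$ and
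the third to $Q$. Now replace the solution $\Phi$ by
$\{1+\lambda(H_0+c_0)\}^{-1}\Phi$, which takes values in $H^2$. Differentiate
$\langle\Phi,F\Phi\rangle$ and $\im\langle\Phi,L\Phi\rangle$, use the
identities, and integrate in time. Letting $\lambda\downarrow0$ gives the
result.

\head{Lemma 4:} Let $\|\Psi\|_Y\le M$ and $\hPsi\in Q$, and suppose that
$D=\Psi-\hPsi$ satisfies $K^{3/2}\|D\|_Q\le1$. Then
\begin{equation}\label{eq:G}
\|\Pi\{G(\Psi)-G(\hPsi)\}\|_{-2}\le C\|D\|_Q,
\end{equation}
and for every $g\in E_K$,
\begin{equation}\label{eq:cancel}
\Big|\,2\im(D,(Sg)\Psi)_Q+\int\nabla g\cdot(j_\Psi-j_{\hPsi})\Big|
\le C\|g\|_0\|D\|_Q .
\end{equation}

\noindent{\it Remark}: A direct estimate of $(D,(Sg)\Psi)_Q$ would involve
$\|g\|_1$. Inequality (\ref{eq:cancel}) says that the extra derivative falls
only on the difference of the currents. This is analogous to the elimination
of the pressure from the energy estimate for an incompressible fluid. The
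Sobolev theory of Lauritsen et al.\ (2026c) faces the same loss of a
derivative, and we claim no priority for the cancellation. What we need is a
form that assumes no regularity of $\hPsi$ beyond $H^1$.

\head{Proof:} Test $G(\Psi)-G(\hPsi)$ against $\varphi\in E_K$. By Hardy's
inequality, the terms quadratic in $D$ are at most
\[
C(\|\nabla^2\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty})\|D\|_Q^2
\le CK^{3/2}\|\varphi\|_2\|D\|_Q^2 .
\]
By Lemma 1, the linear term from the momentum flux is at most
$C\|\varphi\|_2\|D\|_Q$. So is the linear term from the interaction, since
Hardy's inequality in $x_l$ gives
\[
|[\Psi,\nabla w(x_1-x_l)D]|\le C(|\Psi|_*+|\nabla\Psi|_*)(|D|_*+|\nabla D|_*).
\]
The contribution of $u_0$ is bounded directly. A nucleus contributes at most
\[
C\int\frac{|\nabla\varphi|}{\mathrm{dist}(x,R_a)}\,
\frac{|D|_*}{\mathrm{dist}(x,R_a)}\,dx\le C\|\varphi\|_2\|D\|_Q .
\]
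This proves (\ref{eq:G}). Next,
\[
2\im(D,(Sg)\Psi)_Q=\int\nabla g\cdot\im[\nabla_1D,\Psi]
+\im\langle\nabla D,(Sg)\nabla\Psi\rangle+2\im\langle(U+c_0)D,(Sg)\Psi\rangle .
\]
The last two terms are at most $C\|g\|_0\|D\|_Q$, by (\ref{eq:gpsi}).
Expanding $j_{\hPsi}$ with $\hPsi=\Psi-D$ gives
\[
\im[\nabla_1D,\Psi]=-(j_\Psi-j_{\hPsi})+\im[D,\nabla_1\Psi]-\im[D,\nabla_1D].
\]
The second term on the right contributes at most $C\|g\|_0\|D\|_Q$, by
integration by parts and (\ref{eq:div}). The third contributes at most
$C\|\nabla g\|_{L^3}\|D\|_Q^2\le CK^{3/2}\|g\|_0\|D\|_Q^2$. This proves
(\ref{eq:cancel}).

\head{Lemma 5:} Under Assumptions 1--4, for all $t$ and all $g\in E_K$,
\begin{equation}\label{eq:A}
C^{-1}\|g\|_0\le\|A[\rho(t)]g\|_{-2}\le C\|g\|_0 .
\end{equation}
For $\Phi,\Phi'$ in a bounded subset of $Q$,
\begin{equation}\label{eq:Apert}
\|A[\rho_\Phi-\rho_{\Phi'}]g\|_{-2}\le C\|\Phi-\Phi'\|_Q\|g\|_1
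\le CK\|\Phi-\Phi'\|_Q\|g\|_0 .
\end{equation}

\head{Proof:} Write $A=A[\rho(t)]$ and let $\varphi\in E_K$. Testing
$A\varphi$ against $\varphi$ gives $\|\varphi\|_1\le C\|A\varphi\|_0$.
Testing it against $\Delta\varphi\in E_K$ gives
\[
\int\rho(\Delta\varphi)^2=\langle A\varphi,\Delta\varphi\rangle
-\int(\nabla\rho\cdot\nabla\varphi)\Delta\varphi .
\]
As $\rho$ is Lipschitz, we obtain
$C^{-1}\|\varphi\|_2\le\|A\varphi\|_0\le C\|\varphi\|_2$. Since $A$ is
symmetric, (\ref{eq:A}) follows by duality. For (\ref{eq:Apert}), use
$|\int\varrho\nabla g\cdot\nabla\varphi|\le
\|\varrho\|_{L^3}\|g\|_1\|\nabla\varphi\|_{L^6}$ together with
$|\rho_\Phi-\rho_{\Phi'}|\le|\Phi-\Phi'|_*(|\Phi|_*+|\Phi'|_*)$ and Sobolev's
inequality.

\subsection{Consistency}

\head{Proof of Theorem A:} Put
\[
D=\Psi-\hPsi,\qquad d(t)=\sup_{s\le t}\|D(s)\|_Q,\qquad
g=\Pi v-\hv,\qquad r=\Pi(\rho-\hrho).
\]
By Lemma 3, $r$ is continuously differentiable with Lipschitz derivative, and
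$r(0)=r'(0)=0$. Define
\[
z_k=\sup_{I_k}\|g\|_0+h^{-2}\|r(t_k)\|_{-2}+h^{-1}\|r'(t_k)\|_{-2},
\]
so that $z_0\le\beta$. Let $\delta_0\le1$ be a small constant and assume
$K^2h\le\delta_0$. Let $t^*$ be the largest $t\le\tau$ with
$K^{3/2}d(t)\le\delta_0$, and put
\[
\vartheta=K\{h+d(t^*)\}+K^4h^2\le3\delta_0,\qquad
\eta_k=\vartheta z_k+d(t_{k+1})+\beta .
\]
Set $\xi_{-1}=0$ and $\eta_{-1}=\eps_{-1}=0$. In this proof $O(x)$ denotes an
element of $E_K$ whose norm $\|\cdot\|_{-2}$ is at most $Cx$, with $C$
independent of $\delta_0$.

\step{Step I: the density error on one interval}

By Assumption 3, $\Psi$ is Lipschitz with values in $Q$. So by
(\ref{eq:Apert}), for $s,t\le t^*$ with $|s-t|\le h$, the operators
$A[\hrho(t)]-A[\rho(t)]$ and $A[\hrho(t)]-A[\hrho(s)]$ have norm at most
$C\vartheta$ from $\|\cdot\|_0$ to $\|\cdot\|_{-2}$. For small $\delta_0$,
(\ref{eq:A}) therefore holds for $A[\hrho(t)]$ as well.

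Subtracting the balance equations of $\rho$ and $\hrho$ gives, on $[0,t^*]$,
\begin{equation}\label{eq:r}
r''=A[\hrho(t)]g-\tfrac14\Delta^2r+R,\qquad R=O(\|D\|_Q+\beta).
\end{equation}
Indeed,
\[
R=\Pi\{G(\Psi)-G(\hPsi)\}+A[\rho-\hrho]\Pi v+\Pi\dv\{\rho\nabla(v-\Pi v)\},
\]
and the three terms are bounded by (\ref{eq:G}), the first inequality of
(\ref{eq:Apert}), and (\ref{eq:beta}).

Let $t\in I_k$ with $t\le t^*$, and let $\mu$ be the essential supremum of
$\|r''\|_{-2}$ on $[t_k,t]$. On this interval $\|r\|_{-2}\le h^2(z_k+\mu)$.
So (\ref{eq:r}) gives $\mu\le C\{z_k+d(t)+\beta\}+\frac14K^4h^2(z_k+\mu)$,
and hence
\begin{equation}\label{eq:rloc}
h^{-2}\|r(t)\|_{-2}+h^{-1}\|r'(t)\|_{-2}\le C\{z_k+d(t)+\beta\}.
\end{equation}
Inserting this in (\ref{eq:r}), we find that if $t_{k+1}\le t^*$, then
\begin{equation}\label{eq:frozen}
r''=A_kg+O(\eta_k)\quad\mbox{and}\quad r''=A_{k+1}g+O(\eta_k)\qquad\mbox{on }I_k,
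\end{equation}
where $A_0=A[\rho(0)]$.

\step{Step II: the effect of one update}

Let $k\le J-2$ and $t_{k+1}\le t^*$. Let $\pi$ be the polynomial of degree at
most $m+2$ with $\pi''=A_{k+1}(\Pi p_k-\hv_k)$ that has the same value and
slope as $r$ at $t_{k+1}$. By (\ref{eq:frozen}) and (\ref{eq:beta}),
$r-\pi=O(h^2\eta_k)$ on $I_k$. Now $q_k=P_kr+\xi_k$ and $P_k\pi=\pi$, and
$P_k$ is bounded in the supremum norm. Hence
\[
q_k-\pi-\xi_k=O(h^2\eta_k)\qquad\mbox{on }I_k .
\]
The left side is a polynomial of fixed degree. By rescaling and the
equivalence of norms on such polynomials, its $l$th derivative is
$O(h^{2-l}\eta_k)$ on $I_k\cup I_{k+1}$. On $I_{k+1}$, the recursion
(\ref{eq:rec}) gives
\[
A_{k+1}g=A_{k+1}\Pi(v-p_k)+\pi''-q_k''+(\cC_kq_k)''.
\]
Since $\cC_k\pi=\cC_kr$, we obtain
\begin{equation}\label{eq:one}
A_{k+1}g=(\cC_kr-\xi_k+\cC_k\xi_k)''+O(\eta_k)\qquad\mbox{on }I_{k+1}.
\end{equation}

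The polynomial in parentheses has the value and slope of $r$ at $t_{k+1}$,
and the value and slope of $-\xi_k$ at $t_{k+2}$. If $t_{k+2}\le t^*$, then
by (\ref{eq:frozen}) its second derivative differs from $r''$ by
$O(\eta_k+\eta_{k+1})$ on $I_{k+1}$. Integrating twice and shifting the
index, we conclude that whenever $t_{k+1}\le t^*$,
\begin{equation}\label{eq:reset}
(r+\xi_{k-1})^{(l)}(t_{k+1})=O\{h^{2-l}(\eta_{k-1}+\eta_k)\},\qquad l=0,1 .
\end{equation}
For $k=0$ this follows instead from (\ref{eq:rloc}) and $z_0\le\beta$.
Substituting (\ref{eq:reset}) in (\ref{eq:one}) yields the representation
\begin{equation}\label{eq:rep}
A_{k+1}g=-(\xi_k-\cC_k\xi_k+\cC_k\xi_{k-1})''+O(\eta_{k-1}+\eta_k)
\qquad\mbox{on }I_{k+1}.
\end{equation}
From (\ref{eq:reset}), (\ref{eq:rep}) and the lower bound for $A_{k+1}$,
\[
z_{k+1}\le C(\eta_{k-1}+\eta_k+\eps_{k-1}+\eps_k).
\]
The earlier values $z_{k-1}$ and $z_k$ appear on the right only with the
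factor $\vartheta\le3\delta_0$. Square, sum, and take $\delta_0$ small enough
to absorb them. For $k\le J-1$ with $t_k\le t^*$ this gives
\begin{equation}\label{eq:zsum}
h\sum_{l\le k}z_l^2\le C\Big\{\beta^2+\eps^2+h\sum_{l\le k}d(t_l)^2\Big\}.
\end{equation}

\step{Step III: the error in the state}

The difference $D$ vanishes at time 0 and solves
\begin{equation}\label{eq:D}
i\partial_tD=H_0D+(Sg)\Psi+\Theta,\qquad
\Theta=(S\Pi v)D-(Sg)D+S(v-\Pi v)\Psi .
\end{equation}
By (\ref{eq:mult}) and (\ref{eq:gpsi}),
\begin{equation}\label{eq:Theta}
\|\Theta\|_Q\le C(\|D\|_Q+K^{3/2}\|D\|_Q\|g\|_0+\beta).
\end{equation}
The first balance equation gives
$\int\nabla g\cdot(j_\Psi-j_{\hPsi})=\langle g,r'\rangle$. By
(\ref{eq:rloc}),
\[
\|r'\|_0\le K^2\|r'\|_{-2}\le CK^2h\{z_k+d(t)+\beta\}.
\]
Thus the factor $h$ gained by the recursion pays for the lost derivatives.
Combining this with (\ref{eq:energy}) and (\ref{eq:cancel}), we get
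\[
\frac{d}{dt}\|D\|_Q^2\le C\{d(t)^2+z_k^2+\beta^2\},\qquad t\in I_k,\ t\le t^* .
\]
Integrate and use (\ref{eq:zsum}). As $d$ is nondecreasing,
\[
d(t)^2\le C(\beta+\eps)^2+C\int_0^td(s)^2\,ds+Ch\,d(t)^2 .
\]
The last term can be absorbed, since $h\le\delta_0$. We now fix $\delta_0$.
Gronwall's inequality gives $d(t^*)\le C_1(\beta+\eps)$, with $C_1\ge1$. Take
$\delta=\delta_0/(2C_1)$. Under the hypotheses of the theorem,
$K^{3/2}d(t^*)\le\delta_0/2$, and continuity of $d$ forces $t^*=\tau$.
Returning to (\ref{eq:zsum}), we have
\begin{equation}\label{eq:final}
d(\tau)^2+h\sum_kz_k^2\le C(\beta+\eps)^2 .
\end{equation}
Since $\|\hv-v\|_0\le z_k+\beta$ on $I_k$, the theorem follows.

\head{Proof of Theorem B:} By Lemma 2, Theorem A applies uniformly on
$\cV_\alpha$. By Taylor's theorem and the vanishing of $v$ for $t\le0$, we
may take $\beta=C(h^\alpha+K^{-2\alpha})$, which is of order $h^\alpha$. Also
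$K^{3/2}h^\alpha\le h^{\alpha-3/4}\to0$. This settles the case of exact data.

For sample data, the key fact is that
\[
\sup_x\|\Pi\delta_x\|_{-2}^2\le C\sum_{\nu\in\Z^3\setminus\{0\}}|\nu|^{-4}<\infty,
\]
uniformly in $K$. Expand $\xi_k$ in the $m+3$ orthonormal Legendre
polynomials of $I_k$, which are bounded there by $Ch^{-1/2}$. By
(\ref{eq:y}), each coefficient is a centered average of $n$ independent terms
with bounded second moment in $\|\cdot\|_{-2}$. Hence
\begin{equation}\label{eq:noise}
\E\,\eps_k^2\le\frac{C}{nh^5},\qquad\E\,\eps^2\le\frac{C}{nh^5}.
\end{equation}
For the stated $J$ the right side is of order $h^{2\alpha}$, so
$\Pr(\eps>bh^\alpha)\le C/b^2$. On the complementary event Theorem A applies
for large $n$ and gives $\Err\le C(1+b)h^\alpha$.

\subsection{Asymptotic Normality}

We now prove Theorem D, keeping the notation of Section 7.3. Put
$s_n=(nh^5)^{-1/2}$ and $e=\beta+\eps$. The hypotheses allow
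$\beta=Ch^\alpha$, and they give
\[
\beta=o(s_n),\qquad e=O_p(s_n),\qquad s_n=o(h^{3/4}).
\]
So the conditions of Theorem A hold with probability tending to one, and we
work on that event. Let $\bar z(t)=z_k+d(\tau)+\beta$ on $I_k$, and let
$\lambda=K^3h+K^{3/2}e=o_p(1)$. By (\ref{eq:final}),
\[
\int_0^\tau\bar z^2\,dt\le Ce^2,\qquad \sup_t\bar z\le Ch^{-1/2}e .
\]

\step{Step I: the error in the state is $o_p(s_n)$}

The main part of $g$ is the time derivative of a small quantity, and we
integrate it out. Write $\bar A(t)=A[\rho(t)]$. By (\ref{eq:Apert}), $\bar A$
is Lipschitz in $t$ with constant $CK$, as an operator from $\|\cdot\|_0$ to
$\|\cdot\|_{-2}$. Define
\[
\theta=\bar A^{-1}r',\qquad\tilde g=g-\theta',\qquad\tilde D=D+i(S\theta)\Psi .
\]
By (\ref{eq:rloc}), $\|\theta\|_0\le Ch\bar z$. Hence
$\|\theta\|_3\le C\lambda\bar z$ and, by (\ref{eq:gpsi}),
$\|\tilde D-D\|_Q\le CKh\bar z$. From (\ref{eq:r}),
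\[
\bar A\tilde g=(\bar A-A[\hrho])g+\tfrac14\Delta^2r-R+\bar A'\theta,
\]
so that $\|\tilde g\|_0\le C(\|D\|_Q+\beta+\lambda\bar z)$. From
(\ref{eq:D}),
\[
i\partial_t\tilde D=H_0\tilde D+(S\tilde g)\Psi+\tilde\Theta,
\]
where
\[
\tilde\Theta=\Theta+i\{\nabla(S\theta)\cdot\nabla\Psi+\tfrac12(S\Delta\theta)\Psi
+(S\theta)(Sv)\Psi\}.
\]
The expression in braces has $Q$-norm at most $C\|\theta\|_3$, by Lemma 1,
the bound on $\|\Psi\|_{H^2}$, and
$\|\nabla\theta\|_{L^\infty}\le C\|\theta\|_3$. With (\ref{eq:Theta}) and
$d(\tau)\le Ce$, this gives
$\|\tilde\Theta\|_Q\le C(\|D\|_Q+\beta+\lambda\bar z)$. Applying
(\ref{eq:cancel}) to $\tilde g$, and using (\ref{eq:gpsi}), we also have
\[
|\im(\tilde D,(S\tilde g)\Psi)_Q|\le
C\|\tilde g\|_0(\|D\|_Q+\|r'\|_0)+C\|\theta\|_1\|\tilde g\|_1
\le C\|\tilde g\|_0(\|D\|_Q+\lambda\bar z).
\]
Therefore
$(d/dt)\|\tilde D\|_Q^2\le C(\|\tilde D\|_Q^2+\beta^2+\lambda^2\bar z^2)$,
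with $\tilde D(0)=0$. Gronwall's inequality gives
\[
d(\tau)\le C(\beta+\lambda e+Kh^{1/2}e)=o_p(s_n).
\]

\step{Step II: a linear representation}

Since $K=h^{-1/4}$,
\[
\vartheta\max_lz_l\le C(Kh+Ke+K^4h^2)h^{-1/2}e=o_p(s_n).
\]
With Step I, this shows that $\max_l\eta_l=o_p(s_n)$. Let $t\in I_{k+1}$ be
the given time, and put
$\Xi=(\xi_k-\cC_k\xi_k+\cC_k\xi_{k-1})''(t)$. By (\ref{eq:noise}),
$\|\Xi\|_{-2}=O_p(s_n)$.

Let $\psi_K=\bar A(t)^{-1}\Pi f$, which is nonrandom. By Lemma 5 and duality,
$\|\psi_K\|_2\le C$ and $\|\hat\psi-\psi_K\|_2=o_p(1)$. Also
$\|\psi_K\|_0\ge C^{-1}\|\Pi f\|_{-2}$, which is bounded away from zero for
large $n$. The symmetry of $A_{k+1}$ and (\ref{eq:rep}) give
\[
\langle f,\hv(t)-v(t)\rangle=-\langle\hat\psi,A_{k+1}g(t)\rangle+o(s_n)
=\langle\psi_K,\Xi\rangle+o_p(s_n).
\]
By (\ref{eq:y}),
\begin{equation}\label{eq:iid}
\langle\psi_K,\Xi\rangle=\frac{N\tau}{n}\sum_{i=1}^n
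\big[W(T_i)\psi_K(X_i)-\E\{W(T_i)\psi_K(X_i)\}\big].
\end{equation}

\step{Step III: the limit}

The function $W$ is bounded by $Ch^{-3}$ and supported on an interval of
length $2h$. The reproducing property of $\ell_s$ gives
$\int W(s)(s-t_{k+1})^2\,ds=2$. So, by the Cauchy--Schwarz inequality,
$\int W^2$ lies between two positive multiples of $h^{-5}$. The expectation
in (\ref{eq:iid}) is $O(h^{-2})$, and $\rho$ is continuous in time with
values in $L^1$. Hence the variance of (\ref{eq:iid}) is $V_n\{1+o(1)\}$,
where
\[
V_n=\frac{N\tau}{n}\int W^2\int\psi_K^2\,\rho(t)
\]
has exact order $s_n^2$. As $\psi_K$ is uniformly bounded, each summand
contributes at most $C/(nh^3)=Cs_n(nh)^{-1/2}=o(s_n)$. Lindeberg's theorem
therefore applies. Finally, $\hat\psi-\psi_K\to0$ uniformly and
$\hrho(t_{k+1})\to\rho(t)$ in $L^1$, both in probability. So
$\hat V/V_n\to1$ in probability, and Theorem D follows.

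\subsection{The Lower Bound}

To prove Theorem C we use Assouad's method (see Tsybakov, 2009, Chapter 2).
The point is that a brief pulse mainly changes the phase of the wave
function, which position measurements do not detect.

Take $J=\lceil n^{1/(2\alpha+5)}\rceil$ and $h=\tau/J$. Fix a nonzero real
$\zeta\in C_c^\infty(0,1)$, and a nonzero smooth real $\varphi$ of mean zero
that vanishes near the nuclei. For $0<b\le1$ and $\omega\in\{0,1\}^J$, put
\[
\Gamma_k(t)=bh^{\alpha+2}\zeta\{(t-t_k)/h\},\qquad
v_\omega(t,x)=\sum_k\omega_k\Gamma_k''(t)\varphi(x).
\]
For small $b$ these potentials satisfy the norm bound defining $\cV_\alpha$.
By Lemmas 1 and 2, their states are uniformly bounded in $Y$ and their
densities are uniformly Lipschitz in $x$. The states differ from the
unperturbed state by $O(h^\alpha)$ in $L^2$. So the densities converge
uniformly to the unperturbed density, and $v_\omega\in\cV_\alpha$ for all
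$\omega$ once $n$ is large.

Let $\omega_k=0$, and let $\omega^+$ be obtained from $\omega$ by setting
this coordinate to 1. Let $\Psi$ and $\Psi^+$ be the two states. Write
$\Gamma=\Gamma_k$, $H=H_0+Sv_\omega$, $F=S\varphi$ and
$L=\nabla F\cdot\nabla+\frac12\Delta F$. Then
\[
e^{i\Gamma'F}He^{-i\Gamma'F}=H+i\Gamma'L+\tfrac12(\Gamma')^2|\nabla F|^2 .
\]
It follows by direct computation that
$\Phi=e^{-i\Gamma'F}(\Psi+\Gamma L\Psi)$ satisfies $\Phi(0)=\Psi_0$ and
\begin{multline*}
i\partial_t\Phi-(H+\Gamma''F)\Phi\\
=e^{-i\Gamma'F}\big\{\Gamma(LH-HL)\Psi-i\Gamma\Gamma'L^2\Psi
-\tfrac12(\Gamma')^2|\nabla F|^2(\Psi+\Gamma L\Psi)\big\}.
\end{multline*}
The commutator $LH-HL$ is a second-order operator with smooth coefficients,
plus multiplication by $\nabla F\cdot\nabla(U+Sv_\omega)$. The nuclear terms
of this multiplier are bounded, by the choice of $\varphi$. The pair terms
satisfy
\[
|\{\nabla\varphi(x_j)-\nabla\varphi(x_l)\}\cdot\nabla w(x_j-x_l)|
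\le C/\mathrm{dist}(x_j,x_l).
\]
So the commutator is bounded from $H^2$ to $L^2$. The right side of the
equation for $\Phi$ thus has $L^2$ norm at most $Cbh^{\alpha+2}$, and it
vanishes outside $I_k$. The difference $\Phi-\Psi^+$ is bounded in $Q$ and
Lipschitz with values in $L^2$, so we may differentiate its squared $L^2$
norm. This gives $\|\Phi-\Psi^+\|\le Cbh^{\alpha+3}$, and therefore
\[
\big\|\,|\Psi^+(t)|-|\Psi(t)|\,\big\|\le
Cb\{h^{\alpha+2}1_{I_k}(t)+h^{\alpha+3}\}.
\]

The left side is the Hellinger distance between the two laws of the full
configuration at time $t$. Squared Hellinger distances are subadditive over
independent runs. So the squared distance between the laws of the whole
sample is at most
\[
Cb^2(n_kh^{2\alpha+4}+nh^{2\alpha+6}),\qquad n_k=\sum_i\Pr(T_i\in I_k).
\]
At least $J/2$ indices $k$ have $n_k\le2n/J$. For these the bound is at most
$Cb^2$. We fix $b$ so small that the total variation distance is then at most
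$1/2$.

Given an estimator $\tilde v$, let $v_{\tilde\omega}$ be a member of the
family nearest to it in $L^2$. Let $\omega$ be uniformly distributed. For
each of the above indices, $\tilde\omega_k\ne\omega_k$ with probability at
least $1/4$. So the expected number of wrong coordinates is at least $J/8$.
Hence, for some $\omega$, at least $J/16$ coordinates are wrong with
probability at least $1/16$. Each wrong coordinate adds a fixed multiple of
$h^{2\alpha+1}$ to $\|v_{\tilde\omega}-v_\omega\|_{L^2}^2$. On that event,
\[
\|\tilde v-v_\omega\|_{L^2}\ge\tfrac12\|v_{\tilde\omega}-v_\omega\|_{L^2}
\ge c\,n^{-\alpha/(2\alpha+5)},
\]
which proves Theorem C.

\section{References}

\begin{description}
\item {\sc Baer, R.} (2008). On the mapping of time-dependent densities onto
potentials in quantum mechanics. {\em J. Chem. Phys.} {\bf 128}, 044103.
\item {\sc Baumgarte, J.} (1972). Stabilization of constraints and integrals
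of motion in dynamical systems. {\em Comput. Methods Appl. Mech. Engrg.}
{\bf 1}, 1--16.
\item {\sc Breslow, N.} (1974). Covariance analysis of censored survival
data. {\em Biometrics} {\bf 30}, 89--99.
\item {\sc Fournais, S., Lampart, J., Lewin, M. and S{\o}rensen, T. {\O}.}
(2016). Coulomb potentials and Taylor expansions in time-dependent
density-functional theory. {\em Phys. Rev.} {\bf A 93}, 062510.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2005). Prospective
survival analysis with a general semiparametric shared frailty model -- a
pseudo full likelihood approach. arXiv:math/0505387.
\item {\sc Gross, P., Singh, H., Rabitz, H., Mease, K. and Huang, G. M.}
(1993). Inverse quantum-mechanical control: a means for design and a test of
intuition. {\em Phys. Rev.} {\bf A 47}, 4593--4604.
\item {\sc Hoffmann-Ostenhof, M., Hoffmann-Ostenhof, T. and S{\o}rensen,
T. {\O}.} (2001). Electron wavefunctions and densities for atoms. {\em Ann.
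Henri Poincar\'e} {\bf 2}, 77--100.
\item {\sc Jensen, D. S. and Wasserman, A.} (2016). Numerical
density-to-potential inversions in time-dependent density functional theory.
{\em Phys. Chem. Chem. Phys.} {\bf 18}, 21079--21091.
\item {\sc Lauritsen, A. B., Lewin, M. and Oldenburg, J.} (2026a).
Time-dependent density functional theory with Coulomb interactions.
arXiv:2609.08983.
\item {\sc Lauritsen, A. B., Lewin, M. and Oldenburg, J.} (2026b). The
inverse problem of time-dependent density functional theory on the torus.
arXiv:2609.08984.
\item {\sc Lauritsen, A. B., Lewin, M. and Oldenburg, J.} (2026c). Sobolev
theory for the inverse problem of time-dependent density functional theory on
the torus. arXiv:2611.22942.
\item {\sc Nielsen, S. E. B., Ruggenthaler, M. and van Leeuwen, R.} (2013).
Many-body quantum dynamics from the density. {\em Europhys. Lett.} {\bf 101},
33001.
\item {\sc Penz, M.} (2016). The density-potential mapping in quantum
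dynamics. arXiv:1610.05552.
\item {\sc Ruggenthaler, M., Penz, M. and van Leeuwen, R.} (2015). Existence,
uniqueness, and construction of the density-potential mapping in
time-dependent density-functional theory. {\em J. Phys.: Condens. Matter}
{\bf 27}, 203202.
\item {\sc Ruggenthaler, M. and van Leeuwen, R.} (2011). Global fixed-point
proof of time-dependent density-functional theory. {\em Europhys. Lett.}
{\bf 95}, 13001.
\item {\sc Runge, E. and Gross, E. K. U.} (1984). Density-functional theory
for time-dependent systems. {\em Phys. Rev. Lett.} {\bf 52}, 997--1000.
\item {\sc Simon, B.} (1982). Schr\"odinger semigroups. {\em Bull. Amer.
Math. Soc.} {\bf 7}, 447--526.
\item {\sc Tsybakov, A. B.} (2009). {\em Introduction to Nonparametric
Estimation}. New York: Springer.
\item {\sc van Leeuwen, R.} (1999). Mapping from densities to potentials in
time-dependent density-functional theory. {\em Phys. Rev. Lett.} {\bf 82},
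3863--3866.
\item {\sc Whitfield, J. D., Yung, M.-H., Tempel, D. G., Boixo, S. and
Aspuru-Guzik, A.} (2014). Computational complexity of time-dependent density
functional theory. {\em New J. Phys.} {\bf 16}, 083035.
\item {\sc Zucker, D. M.} (2005). A pseudo-partial likelihood method for
semiparametric survival regression with covariate errors. {\em J. Amer.
Statist. Ass.} {\bf 100}, 1264--1277.
\end{description}

\end{document}
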